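\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\overline{\mathbb{C}}}
\newcommand{\n}{{\bf n}}
\newcommand{\N}{{\bf N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Fourier-Pad\'e approximants for Angelesco systems]{Strong asymptotics and uniqueness of Fourier-Pad\'e approximants for Angelesco systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We obtain strong (Szeg\H{o} type) asymptotics for the linear and non-linear Fourier-Pad\'e approximants of an Angelesco system. We also show that the non-linear approximants are unique for large indices, but not for all indices.

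For one Markov function, the $n$th root asymptotics of the error were found by Gonchar, Rakhmanov, and Suetin \cite{GRS}. Bello-Hern\'andez, L\'opez Lagomasino, and M\'{\i}nguez-Ceniceros \cite{BLM} extended them to Angelesco systems of regular measures. They proved that non-linear approximants exist and left their uniqueness open. Nikishin systems were treated in \cite{LM}.

The strong asymptotics known to us concern linear approximants of a single function. Aptekarev, Bogolubsky, and Yattselev \cite{ABY} obtained them along rays for holomorphic, possibly complex, densities. They note that the diagonal case with positive measures follows from \cite{A99}. For the Hermite-Pad\'e polynomials of an Angelesco system, Szeg\H{o} asymptotics are due to Aptekarev \cite{A88} and, in all non-marginal directions, to Aptekarev, Denisov, and Yattselev \cite{ADY}.

Let $\Delta_0,\ldots,\Delta_m$, $m\ge1$, be pairwise disjoint compact intervals. Let $\sigma_k$ be a finite positive measure on $\Delta_k$ with infinite support, and put $\widehat\sigma_j(z)=\int (z-x)^{-1}d\sigma_j(x)$. Unless stated otherwise, $j$ and $k$ run from $1$ to $m$. Take multi-indices $\n=(n_j)$ and $\N=(N_j)$ with $N_j\ge|\n|+n_j$, where $|\n|=\sum n_j$. Consider real polynomials with
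\[
Q\not\equiv0,\qquad \deg Q\le|\n|,\qquad \deg P_j\le N_j-n_j-1 .
\]
The vector $(P_1/Q,\ldots,P_m/Q)$ is a \emph{linear Fourier-Pad\'e approximant} if
\[
\int x^i(Q\widehat\sigma_j-P_j)\,d\sigma_0=0,\qquad 0\le i<N_j .
\]
It is a \emph{non-linear} one if $Q$ has no zeros on $\Delta_0$ and
\[
\int x^i(\widehat\sigma_j-P_j/Q)\,d\sigma_0=0,\qquad 0\le i<N_j .
\]
The approximants of \cite{BLM} correspond to $N_j=|\n|+n_j$. For $m=1$ the linear ones are those of \cite{ABY}. By Lemma \ref{orth} below, we may take $Q=Q_1\cdots Q_m$ with $Q_j$ monic and having $n_j$ zeros in $\Delta_j$. The $j$th error has exactly $N_j$ zeros in $\Delta_0$, and $W_j$ denotes the monic polynomial with these zeros.

Throughout, $\Lambda$ is a sequence of multi-indices $\n$, each with its own $\N$, such that
\[
|\n|\to\infty,\qquad n_j/|\n|\to p_j>0,\qquad N_j/|\n|\to q_j<\infty .
\]
We add the subscript $\n$ when the dependence matters. The two kinds of approximants are treated together by means of two matrices. The matrix $A=(a_{jk})$ has $a_{jj}=2$ and $a_{jk}=1$ for $j\ne k$. The matrix $B=(b_{jk})$ is the identity in the linear case, and $B=A$ in the non-linear case.

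Write $V^\mu(z)=-\int\log|z-x|\,d\mu(x)$. For an interval $J=[\alpha,\beta]$, let $\omega_J$ be its arcsine probability measure. Let $w_J(z)=\sqrt{(z-\alpha)(z-\beta)}$, with $w_J(z)\sim z$ at infinity.

\begin{lem}\label{equil}
Let $p_j>0$ and $q_j\ge p_j+\sum_kp_k$. There are unique positive measures $\lambda_j$ on $\Delta_j$ and $\nu_j$ on $\Delta_0$, of masses $p_j$ and $q_j$, such that for some constants $\gamma_j$
\begin{gather}
U_j:=\sum_ka_{jk}V^{\lambda_k}-V^{\nu_j}\ge\gamma_j\ \text{ on }\Delta_j,\ \text{ with equality on }\supp\lambda_j,\label{eq1}\\
2V^{\nu_j}-\sum_kb_{jk}V^{\lambda_k}\ \text{ is constant on }\Delta_0.\label{eq2}
\end{gather}
The support of $\lambda_j$ is an interval $I_j$, and $d\lambda_j/d\omega_{I_j}$ is analytic on $I_j$.
\end{lem}

For $q_j=1+p_j$ these are, after normalization, the two equilibrium problems of \cite{BLM}. The interval $I_j$ may be smaller than $\Delta_j$. An endpoint of $I_j$ is called \emph{hard} if $d\lambda_j/d\omega_{I_j}$ is positive there.

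Put $S_k(J)=\int\log\sigma_k'\,d\omega_J$, where $\sigma_k'$ is the density of the absolutely continuous part of $\sigma_k$. Our hypothesis is the following.
\begin{itemize}
\item[(S)] $S_0(\Delta_0)$ and $S_j(I_j)$ are finite, and $S_j(J)\to S_j(I_j)$ when $J\subset\Delta_j$ tends to $I_j$ while keeping the hard endpoints of $I_j$.
\end{itemize}
When both endpoints are hard, this is just Szeg\H{o}'s condition on $I_j$. In general, the requirement on $\sigma_j$ follows from the uniform Szeg\H{o} condition of \cite{ADY}, on which it is modelled. In particular it holds if $\log\sigma_j'\in L^r(\Delta_j)$ for some $r>2$. Singular parts are arbitrary, and so is $\sigma_j$ outside a neighborhood of $I_j$.

For $\log f\in L^1(\omega_J)$ set
\[
\D_J[f](z)=\exp\Big\{\frac{w_J(z)}2\int\frac{\log f(x)}{z-x}\,d\omega_J(x)\Big\}.
\]
This is the outer function in $\CC\setminus J$ that is positive at infinity and has $|\D_J[f]|^2=f$ a.e.\ on $J$. Let $w_j=w_{I_j}$, $s_j=\pi|w_j|\sigma_j'$, and $s_0=\pi|w_{\Delta_0}|\sigma_0'$.

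\begin{lem}\label{szego}
Under {\rm(S)} there are unique zero-free holomorphic functions $D_j$ in $\CC\setminus I_j$ and $E_j$ in $\CC\setminus\Delta_0$ such that
\begin{equation}\label{bvp}
D_j=\D_{I_j}\Big[\frac{s_j|E_j|}{\prod_{k\ne j}|D_k|}\Big],\qquad
E_j=\D_{\Delta_0}\Big[\frac{s_0\prod_k|D_k|^{b_{jk}}}{|w_j|}\Big].
\end{equation}
\end{lem}

Let $\lambda_{\n,j},\nu_{\n,j},\gamma_{\n,j}$ be given by Lemma \ref{equil} for the masses $n_j,N_j$. As the masses are integers,
\[
\Phi_{\n,j}(z)=\exp\int\log(z-x)\,d\lambda_{\n,j}(x),\qquad
\Psi_{\n,j}(z)=\exp\int\log(z-x)\,d\nu_{\n,j}(x)
\]
are single valued. Let $\epsilon_{\n,j}$ be the sign of $Q/(Q_jW_j)$ on $\Delta_j$. It depends only on the degrees and on the order of the intervals.

\begin{thm}\label{main}
Fix the linear or the non-linear case, and assume {\rm(S)}. For each $\n\in\Lambda$ choose any approximant of that kind. Then
\begin{equation}\label{asQ}
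\frac{Q_{\n,j}}{\Phi_{\n,j}}\to\frac{D_j(\infty)}{D_j},\qquad
\frac{W_{\n,j}}{\Psi_{\n,j}}\to\frac{E_j(\infty)}{E_j},
\end{equation}
locally uniformly in $\CC\setminus I_j$ and $\CC\setminus\Delta_0$, respectively. Moreover,
\begin{equation}\label{asE}
\widehat\sigma_j-\frac{P_{\n,j}}{Q_\n}=(2+o(1))\,
\frac{\epsilon_{\n,j}\,e^{-\gamma_{\n,j}}\,\Psi_{\n,j}}{\Phi_{\n,j}\prod_k\Phi_{\n,k}}\;
\frac{D_j\prod_kD_k}{E_j\,w_j},
\end{equation}
locally uniformly in $\CC\setminus\bigcup_{k=0}^m\Delta_k$.
\end{thm}

Theorems 1 and 2 of \cite{BLM} determine the error up to a factor $e^{o(|\n|)}$, whereas \eqref{asE} determines it up to $1+o(1)$. Those theorems are also recovered, under a weaker hypothesis, in Theorem \ref{weak} below. The next statement is immediate from Theorem \ref{main}.

\begin{cor}
Under {\rm(S)}, every neighborhood of $\bigcup I_j$ contains all the zeros of $Q_\n$ for large $|\n|$. If $n_j=|\n|p_j$ and $N_j=|\n|q_j$ along $\Lambda$, then in $\C\setminus\bigcup_{k=0}^m\Delta_k$
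\[
e^{|\n|(\gamma_j-U_j)}\Big|\widehat\sigma_j-\frac{P_{\n,j}}{Q_\n}\Big|\to2\Big|\frac{D_j\prod_kD_k}{E_jw_j}\Big| .
\]
In particular, the modulus of the error has a finite non-zero limit on the set $U_j=\gamma_j$, which separates convergence from divergence.
\end{cor}

Our second result answers the uniqueness question of \cite{BLM}.

\begin{thm}\label{uniq}
{\rm(a)} If {\rm(S)} holds in the non-linear case, then for all but finitely many $\n\in\Lambda$ there is exactly one non-linear approximant.

{\rm(b)} For $m=2$ there are measures $\sigma_0,\sigma_1,\sigma_2$, with positive polynomial densities on their intervals, that have at least two non-linear approximants with $\n=(2,1)$ and $N_j=|\n|+n_j$.
\end{thm}

The usual route to such asymptotics goes back to \cite{A88,A99}. A fixed point theorem gives one solution with the right behavior, and uniqueness identifies it. Here uniqueness is not available beforehand. Instead we bound \emph{every} solution a priori by an energy inequality (Lemma \ref{apriori}), and deduce uniqueness afterwards.

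Theorem \ref{main} is proved in Section 2 and Theorem \ref{uniq} in Section 3. Lemmas \ref{equil} and \ref{szego} are justified in Section 4. Standard facts on equilibrium measures and balayage are taken from \cite{SaT}. The letters $c,C$ denote positive constants independent of the degrees.

\section{Proof of Theorem \ref{main}}

We start from the orthogonality relations. For $N_j=|\n|+n_j$ the next lemma and its proof are in \cite{BLM}.

\begin{lem}\label{orth}
There is exactly one linear approximant and at least one non-linear approximant. For either kind, $Q$ and $W_j$ are as described in the introduction. Put
\[
d\mu_j=\Big|\frac{Q}{Q_jW_j}\Big|d\sigma_j,\qquad M_j(z)=\int\frac{Q_j^2\,d\mu_j}{z-x},\qquad
d\mu_{0,j}=\frac{|M_j|\,d\sigma_0}{\prod_k|Q_k|^{b_{jk}}}.
\]
Then $Q_j$ and $W_j$ are monic orthogonal polynomials for $\mu_j$ and $\mu_{0,j}$, respectively, and
\begin{equation}\label{err}
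\widehat\sigma_j-\frac{P_j}Q=\epsilon_{\n,j}\frac{W_jM_j}{Q_jQ}.
\end{equation}
\end{lem}

\begin{proof}
The function $F_j=Q\widehat\sigma_j-P_j$ changes sign at least $N_j$ times on $\Delta_0$. Let $W_j$ be monic of degree $N_j$ and vanish at $N_j$ of these points. Then $F_j/W_j$ is holomorphic off $\Delta_j$ and is $O(z^{-n_j-1})$ at infinity. Cauchy's theorem gives
\begin{equation}\label{mop}
\int x^i\,\frac{Q}{W_j}\,d\sigma_j=0,\qquad 0\le i<n_j .
\end{equation}
So $Q$ has $n_j$ zeros in each $\Delta_j$, and $\deg Q=|\n|$. Cauchy's formula for $Q_jF_j/W_j$ gives \eqref{err}. Inserting \eqref{err} in the definition gives the orthogonality of $W_j$. The linear problem amounts to $|\n|$ homogeneous equations for $Q$. All its non-zero solutions have degree $|\n|$, so they are proportional.

Conversely, let $X$ list, in increasing order for each $j$, the zeros of arbitrary monic polynomials $W_j$ of degree $N_j$ with zeros in $\Delta_0$. Then \eqref{mop} determines a monic $Q$ of degree $|\n|$. The polynomials
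\[
P_j(z)=\int\frac{Q(z)W_j(x)-W_j(z)Q(x)}{z-x}\,\frac{d\sigma_j(x)}{W_j(x)}
\]
have degree less than $N_j-n_j$ and satisfy \eqref{err}. Let $\mathcal T(X)$ list the zeros of the orthogonal polynomials of degree $N_j$ for $\mu_{0,j}$, with $B=A$. Then $\mathcal T$ is a continuous map of a compact convex set into itself. Its fixed points correspond one-to-one to the non-linear approximants, and Brouwer's theorem provides one.
\end{proof}

Next we describe the scalar equilibrium problems on $\Delta_j$. The first part of the proof is a variant of the convexity argument in \cite[Theorem IV.1.10]{SaT}.

\begin{lem}\label{scalar}
Fix $j$ and $r>0$. Let $\tau$ be a signed measure that is positive on $\Delta_0$, negative on $\bigcup_{k\ne0,j}\Delta_k$, and zero elsewhere, with $\tau(\R)\ge2r$. Let $\lambda$ be the equilibrium measure of mass $r$ on $\Delta_j$, so that $\kappa=2V^\lambda-V^\tau-\gamma$ is non-negative on $\Delta_j$ and zero on $\supp\lambda$. Then $\supp\lambda$ is an interval $I=[\alpha,\beta]$, and $\rho=d\lambda/d\omega_I$ is analytic on $I$. Moreover,
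\[
c(x-\alpha)(\beta-x)\le\rho(x)\le C\ \text{ on }I,\qquad \kappa(x)\ge c\dist(x,I)^2\ \text{ on }\Delta_j .
\]
The constants are uniform when $1/r$ and the total variation of $\tau$ are bounded. If such data satisfy $\tau_i\to\tau$ weakly and $r_i\to r$, then the supports tend to $I$, and they eventually share the hard endpoints of $I$.
\end{lem}

\begin{proof}
Choose $(a,b)\supset\Delta_0$ with $[a,b]$ disjoint from the other intervals, and put $\varpi(x)=(x-a)(x-b)$. Then $-\varpi\tau\ge c|\tau|$. Let $e=\tau(\R)-2r\ge0$. Since $\varpi(x)-\varpi(s)=(x-s)(x+s-a-b)$, on $\Delta_j\setminus\supp\lambda$ we have
\[
(\varpi\kappa')'(x)=\int\frac{\varpi(s)\,d(2\lambda-\tau)(s)}{(x-s)^2}+e\ge c .
\]
Consider a component of $\Delta_j\setminus\supp\lambda$. If its left endpoint $x_1$ is in the support, then $\kappa\ge0=\kappa(x_1)$ forces $\varpi\kappa'\ge c(x-x_1)$ on the component. If its right endpoint $x_2$ is in the support, then likewise $\varpi\kappa'\le-c(x_2-x)$. Both cannot hold, so the support is an interval. Integration gives the bound on $\kappa$.

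The measure $2\lambda+e\,\omega_I$ is the balayage of $\tau$ onto $I$. Hence
\[
2\rho(x)=\int\frac{w_I(s)}{s-x}\,d\tau(s)-e,\qquad
(\varpi\rho)''(x)=\int\frac{\varpi(s)w_I(s)}{(s-x)^3}\,d\tau(s)-e\le-c .
\]
The first formula gives analyticity and the upper bound. The second gives the lower bound, because $\rho\ge0$.

If $\tau_i\to\tau$ and $r_i\to r$, the external fields converge uniformly, so $\lambda_i\to\lambda$ weakly. With the lower bound on $\rho_i$, this shows that the supports $[\alpha_i,\beta_i]$ tend to $I$. Thus $\rho_i(\beta_i)\to\rho(\beta)$. If $\rho_i(\beta_i)>0$, then $\kappa_i'(x)\to-\infty$ as $x\downarrow\beta_i$, so $\beta_i$ must be the right endpoint of $\Delta_j$. The same applies to $\alpha$.
\end{proof}

Let $\eta^\flat$ denote the balayage of $\eta$ onto $\Delta_0$. Let $\chi=(\chi_k)$ be a vector of positive measures on the $\Delta_k$, of masses $p_k$. Set
\[
\nu_j[\chi]=\tfrac12\sum_kb_{jk}\chi_k^\flat+c_j\omega_{\Delta_0},\qquad
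U_j[\chi]=\sum_ka_{jk}V^{\chi_k}-V^{\nu_j[\chi]},
\]
where $c_j$ makes the mass of $\nu_j[\chi]$ equal to $q_j$. Note that $c_j\ge q_j/2$, and that \eqref{eq2} says $\nu_j=\nu_j[\lambda]$. We use the same notation for the masses $n_k,N_j$. If $\chi$ and $\chi'$ have the same masses, then $U_j[\chi]-U_j[\chi']=L_j(\chi-\chi')$, where
\[
L_j\eta=\sum_k\big(a_{jk}V^{\eta_k}-\tfrac12b_{jk}V^{\eta_k^\flat}\big).
\]
Write $\E(\eta,\eta')=\int V^\eta d\eta'$ and $\E(\eta)=\E(\eta,\eta)$. This form is positive definite on signed measures of mass zero and finite energy.

\begin{lem}\label{energy}
{\rm(a)} If the $\eta_j$ are signed measures on $\Delta_j$ of mass zero and finite energy, then
\[
\sum_j\int L_j\eta\,d\eta_j\ge\tfrac12\sum_j\E(\eta_j).
\]

{\rm(b)} Let $u_j,v_j$ be continuous on $\CC$ and harmonic off $I_j$ and $\Delta_0$, respectively. Suppose that, for each $j$, $\sum_ka_{jk}u_k-v_j$ is constant on $I_j$ and $2v_j-\sum_kb_{jk}u_k$ is constant on $\Delta_0$. Then all $u_j$ and $v_j$ are constant.
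\end{lem}

\begin{proof}
Since $V^{\eta_j}-V^{\eta_j^\flat}$ is constant on $\Delta_0$, we have $\E(\eta_j,\eta_k^\flat)=\E(\eta_j^\flat,\eta_k^\flat)$. Thus balayage is an orthogonal projection, and it does not increase the energy. Also $\sum a_{jk}\E(\eta_j,\eta_k)=\sum\E(\eta_j)+\E(\sum\eta_j)$. Therefore
\[
\sum b_{jk}\E(\eta_j,\eta_k^\flat)\le\sum a_{jk}\E(\eta_j^\flat,\eta_k^\flat)\le\sum a_{jk}\E(\eta_j,\eta_k),
\]
and (a) follows.

In (b), the restriction of $u_j$ to $I_j$ is analytic. Expanding it in Chebyshev polynomials gives $u_j=u_j(\infty)+V^{\eta_j}$, where $\eta_j$ has mass zero and a bounded density with respect to $\omega_{I_j}$. By the maximum principle, $v_j-\frac12\sum_kb_{jk}V^{\eta_k^\flat}$ is constant. So $L_j\eta$ is constant on $I_j$, and (a) gives $\eta=0$.
\end{proof}

From now on, $\chi_j$ and $\xi_j$ are the counting measures of the zeros of $Q_j$ and $W_j$. Their masses are $n_j$ and $N_j$. Put $I_0=\Delta_0$.

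\begin{thm}\label{weak}
Suppose that for $j=0,\ldots,m$ and every $\varepsilon>0$ there is a constant $C$ such that
\begin{equation}\label{BM}
\max_{I_j}|R|\le Ce^{\varepsilon\deg R}\|R\|_{L^2(\sigma_j)}\quad\text{for all polynomials }R .
\end{equation}
Then $\chi_j/|\n|\to\lambda_j$ and $\xi_j/|\n|\to\nu_j$ weakly, and
\[
|\widehat\sigma_j-P_{\n,j}/Q_\n|^{1/|\n|}\to e^{U_j-\gamma_j}
\]
locally uniformly in $\C\setminus\bigcup_{k=0}^m\Delta_k$.
\end{thm}

Condition \eqref{BM} holds if $\sigma_j$ is regular with support $\Delta_j$, which is the setting of \cite{BLM}. It also holds if $\sigma_j'>0$ a.e.\ on $I_j$, and hence under (S). See \cite[Theorems 3.2.3 and 4.1.1]{StT}.

\begin{proof}
Put $t=|\n|$ and fix $j\in\{0,\ldots,m\}$. Let $\Pi$ be the monic orthogonal polynomial of degree $(r+o(1))t$, $r>0$, for $e^{tf_t}d\sigma_j$. Here the $f_t$ are continuous and tend to $f$ uniformly on $\Delta_j$. Pass to a subsequence on which the zero counting measures, divided by $t$, tend to $\chi^*$, and $t^{-1}\log\|\Pi\|^2\to-\theta$. We claim that
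\begin{equation}\label{var}
\int(2V^{\chi^*}-f)\,d\chi^*\le r\theta\le\int(2V^{\chi^*}-f)\,d\eta
\end{equation}
for every positive measure $\eta$ on $I_j$ of mass $r$ with continuous potential.

Approximate $e^{f/2}$ on $\Delta_j$ by a polynomial $g$, and apply \eqref{BM} to $\Pi g^t$. This gives $\max_{I_j}\Pi^2e^{tf_t}\le e^{o(t)}\|\Pi\|^2$. Taking logarithms and integrating against $\eta$ proves the second inequality.

For the first, let $x_0\in\supp\chi^*$, and choose zeros $x_1<x_2$ of $\Pi$ tending to $x_0$. Put $R=\Pi/((x-x_1)(x-x_2))$. The product $\Pi R$ has integral zero and is negative only in $[x_1,x_2]$. Hence
\[
\|\Pi\|^2\le C\int_{[x_1,x_2]}R^2e^{tf_t}d\sigma_j .
\]
The principle of descent gives $2V^{\chi^*}(x_0)-f(x_0)\le\theta$. This proves \eqref{var}, and shows that $\chi^*$ has finite energy.

Now let $\chi_j/t\to\lambda_j^*$ and $\xi_j/t\to\nu_j^*$ along a subsequence. On compact subsets of $\C\setminus\Delta_j$, the function $|M_j|$ is comparable to $\int Q_j^2d\mu_j$. So \eqref{var} applies to $W_j$ with $f=\sum_kb_{jk}V^{\lambda_k^*}$ and $\eta=\nu_j[\lambda^*]$. Since $2V^\eta-f$ is constant on $\Delta_0$, it gives $\E(\nu_j^*-\eta)\le0$. Thus $\nu_j^*=\nu_j[\lambda^*]$.

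Next, \eqref{var} for $Q_j$ with $\eta=\lambda_j$ gives $\int U_j[\lambda^*]\,d(\lambda_j^*-\lambda_j)\le0$. By \eqref{eq1}, $\int U_j[\lambda]\,d(\lambda_j^*-\lambda_j)\ge0$. Lemma \ref{energy}(a) yields $\lambda^*=\lambda$. Then \eqref{var} shows that $t^{-1}\log\int Q_j^2d\mu_j\to-\gamma_j$, and \eqref{err} completes the proof.
\end{proof}

We turn to strong asymptotics for one varying weight. Let $\sigma$ be a finite positive measure on a compact interval $\Delta$. Let $l\to\infty$ run through a sequence of degrees, with repetitions allowed. Assume the following.
\begin{itemize}
\item[(V1)] $\lambda_l=\rho_l\,\omega_{J_l}$ has mass $l$, and $J_l=[\alpha_l,\beta_l]\subset\Delta$ tends to a non-degenerate interval $J$. The density $\rho_l$ is continuous and $cl\,d\le\rho_l\le Cl$, where $d(x)=(x-\alpha_l)(\beta_l-x)$.
\item[(V2)] $\tau_l$ is a signed measure of total variation $O(l)$ on a fixed compact subset of $\R\setminus\Delta$. For some constant $\gamma_l$, the function $\kappa_l=2V^{\lambda_l}-V^{\tau_l}-\gamma_l$ vanishes on $J_l$ and is at least $cl\dist(x,J_l)^2$ on $\Delta$.
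\item[(V3)] $\int\log\sigma'd\omega_{J_l}\to\int\log\sigma'd\omega_J>-\infty$, and the continuous functions $h_l$ tend to $h$ uniformly on $\Delta$.
\end{itemize}
Put $\Phi_l(z)=\exp\int\log(z-x)\,d\lambda_l(x)$ and
\[
d\mu_l=e^{V^{\tau_l}+\gamma_l+h_l}d\sigma=|\Phi_l|^{-2}e^{h_l-\kappa_l}d\sigma .
\]
Let $\|\cdot\|_l$ be the norm of $L^2(\mu_l)$. Set
\[
G_l=\D_{J_l}[\pi|w_{J_l}|e^{h_l}\sigma'],\qquad G=\D_J[\pi|w_J|e^h\sigma'],\qquad G_\infty=G(\infty).
\]

Let $\varphi_l$ map $\CC\setminus J_l$ conformally onto the unit disk, with $\varphi_l(\infty)=0$ and $\varphi_l(\beta_l)=1$. We use $\varphi_l$ to transfer functions to the disk, and transfer $G$ by the corresponding map for $J$. Then $\omega_{J_l}$ becomes normalized arc length. Let $H^2$ be the Hardy space of functions with real Taylor coefficients. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to $L^2$ of the circle.

For a real polynomial $R$ of degree at most $l$, put $H_lR=RG_l/\Phi_l\in H^2$. Then $\|H_lR\|_2\le\|R\|_l$, and $H_lR=G_l(\infty)$ at the origin if $R$ is monic of degree $l$. For $k\in H^2$, let $T_lk=2\re(\Phi_lk/G_l)_+$ on $J_l$, where $+$ denotes boundary values from above. Set $T_lk=0$ off $J_l$ and on a Lebesgue null set carrying the singular part of $\sigma$. Then $\|T_lk\|_l\le2\|k\|_2$. Since $d\mu_l=|G_l/\Phi_l|^2d\omega_{J_l}$ on the rest of $J_l$, every bounded real function $\psi$ satisfies
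\begin{equation}\label{dual}
\int\psi\,R\,T_lk\,d\mu_l=2\langle\psi\,H_lR,k\rangle .
\end{equation}

\begin{lem}\label{trial}
We have $G_l\to G$ weakly in $H^2$. For each $k\in H^2$ there are real polynomials $R_l$, of degree at most $l$, with $\|R_l-T_lk\|_l\to0$. The coefficient of $z^l$ in $R_l$ tends to $k(0)/G_\infty$, and it vanishes if $k(0)=0$.
\end{lem}

\begin{proof}
Transfer $e^h\sigma|_J$ to a symmetric measure $\sigma^\circ$ on the circle, with singular part $\sigma_s^\circ$. By Szeg\H{o}'s theorem \cite[Theorem 2.4.1]{Si}, there are real polynomials $g$ for which
\[
\delta(g)^2=\|gG-k\|_2^2+\int|g|^2d\sigma_s^\circ
\]
is arbitrarily small. Indeed, this is the cited theorem when $k=1$; multiplication gives it for polynomial $k$, and density for all $k$. If $k(0)=0$ we may take $g(0)=0$. We may also take $g(\zeta)$ divisible by $(1-\zeta^2)^{36}$. To see this, multiply by $((1-\zeta^2)/(1-s\zeta^2))^{36}$ with $s<1$ close to $1$, and approximate the reciprocal of the denominator uniformly by polynomials. Only such $g$ are used below. Since $g(\pm1)=0$,
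\begin{equation}\label{mass}
\int_{J_l}|g(\varphi_l)|^2e^{h_l}d\sigma\to\int|g|^2d\sigma^\circ .
\end{equation}

The $G_l$ are bounded in $H^2$, and $G_l(\infty)\to G_\infty$ by (V3). Let $G^*$ be a weak limit point. Take $k=1$ and $\delta(g_i)\to0$. By \eqref{mass}, $\limsup\|g_iG^*\|_2\le1$, while the value of $g_iG^*$ at the origin tends to $1$. Hence $g_iG^*\to1$ in $H^2$. As $g_iG\to1$ too, $G^*=G$.

Now fix $g$, and drop the subscript $l$ from $\Phi,\varphi,\kappa$. We shall construct a real polynomial $R=g(0)z^l+\cdots$ such that, uniformly,
\begin{equation}\label{R}
R=\begin{cases}2\re(\Phi g(\varphi))_++O(|\Phi|/l)&\text{on }J_l,\\ \Phi g(\varphi)+O(|\Phi|/l)&\text{on }\Delta\setminus J_l.\end{cases}
\end{equation}
The construction borrows the opening of a lens from the method of Deift and Zhou \cite{DZ}.

Let $\Theta$ be the holomorphic extension of $e^{-V^{\tau_l}-\gamma_l}$ from $\Delta$ to a fixed neighborhood, and put $\Phi^*=\Theta/\Phi$. Then $\Phi^*_\pm=\Phi_\mp$ on $J_l$, and $|\Phi^*/\Phi|=e^{\kappa}$. In that neighborhood $\kappa=O(l)$. For $x$ inside $J_l$, odd reflection extends $\kappa$ harmonically from the upper half plane to the disk of radius $c\,d(x)$ about $x$. Also $-\partial_y\kappa(x+i0)=2\rho_l/\sqrt d$. By Taylor's formula,
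\[
-\kappa(x+iy)\ge cl\sqrt d\,y-Cl\,y^2/d^2,\qquad 0\le y\le c\,d .
\]
Let $\Gamma$ be the positively oriented curve $y=\pm\varepsilon d(x)^3$, $x\in J_l$, with $\varepsilon>0$ small and fixed. On $\Gamma$ we get $|\Phi^*/\Phi|\le e^{-cld^4}$ and $|g(1/\varphi)|\le Cd^{18}$.

Let $Y$ be the monic polynomial vanishing at the $l$ points where the distribution function of $\lambda_l$ is a half-integer. The distribution functions of its zeros and of $\lambda_l$ differ by at most $1/2$. Integration by parts gives $|Y/\Phi|^{\pm1}\le C/|\im z|$ on bounded sets. Since $\lambda_l\le Cl\,\omega_{J_l}$, we have $\log|\Phi(x+iy)/\Phi(x)|\le Cl\sqrt y$ for $x\in\Delta$ and $y>0$. Taking $y=l^{-2}$, we get
\[
|Y(x)|\le|Y(x+iy)|\le Cl^2|\Phi(x)|,\qquad x\in\Delta .
\]

Define $F=\Phi g(\varphi)$ outside $\Gamma$ and $F=\Phi g(\varphi)+\Phi^*g(1/\varphi)$ inside. This function has no jump across $J_l$. Put
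\[
R=F-YK,\qquad K(z)=\frac1{2\pi i}\int_\Gamma\frac{\Phi^*(\zeta)\,g(1/\varphi(\zeta))}{Y(\zeta)(\zeta-z)}\,d\zeta .
\]
Then $R$ has no jump across $\Gamma$. It is bounded near $\alpha_l$ and $\beta_l$, because the density of $K$ is H\"older continuous and vanishes there. So $R$ is entire, and its behavior at infinity shows that it is a polynomial $g(0)z^l+\cdots$. It is real by symmetry. For real $x$ and $\zeta\in\Gamma$ we have $|\zeta-x|\ge|\im\zeta|=\varepsilon d^3$. Hence
\[
|K(x)|\le C\max_{d\ge0}d^{18-3-3}e^{-cld^4}\le Cl^{-3},
\]
and \eqref{R} follows.

By (V2) and $g(\pm1)=0$, the function $|g(\varphi)|^2e^{-\kappa}$ tends to zero uniformly on $\Delta\setminus J_l$. So \eqref{R} gives
\[
\|R-T_lk\|_l^2\le4\Big(\int_{J_l}|g(\varphi)|^2e^{h_l}d\sigma-2\langle gG_l,k\rangle+\|k\|_2^2\Big)+o(1).
\]
The right side tends to $4\delta(g)^2$. Finally, $|g(0)G_\infty-k(0)|\le\delta(g)$. A diagonal choice of $g$ finishes the proof.
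\end{proof}

The next lemma is essentially known; see \cite[Theorem 14.4]{To} and its extensions in \cite{ADY,DY}. We derive it from Lemma \ref{trial} because Section 3 needs the intermediate relations \eqref{inter}.

\begin{lem}\label{strong}
Let $\Pi_l$ be the $l$th monic orthogonal polynomial for $\mu_l$. Then $\Pi_l/\Phi_l\to G_\infty/G$ locally uniformly in $\CC\setminus J$, and $\Pi_l^2\mu_l\to2G_\infty^2\,\omega_J$ weakly. Moreover,
\begin{equation}\label{inter}
\|\Pi_l-T_lG_\infty\|_l\to0,\qquad H_l\Pi_l\to G_\infty\ \text{ weakly in }H^2 .
\end{equation}
\end{lem}

\begin{proof}
Take $R_l$ for the constant function $k=G_\infty$, and normalize it to be monic. Then $\|\Pi_l\|_l\le\|R_l\|_l=O(1)$. By \eqref{dual}, both $\|R_l\|_l^2$ and $\|\Pi_l\|_l^2=\int\Pi_lR_l\,d\mu_l$ equal $2G_l(\infty)G_\infty+o(1)$. So $\|\Pi_l-R_l\|_l^2=\|R_l\|_l^2-\|\Pi_l\|_l^2\to0$, which is the first relation in \eqref{inter}.

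If $k(0)=0$, then $\Pi_l$ is orthogonal to the corresponding $R_l$, and \eqref{dual} gives $\langle H_l\Pi_l,k\rangle\to0$. This proves the second relation. Weak convergence in $H^2$ implies locally uniform convergence, so $\Pi_l/\Phi_l=H_l\Pi_l/G_l\to G_\infty/G$. For continuous $\psi$,
\[
\int\psi\,\Pi_l^2d\mu_l=2\langle\psi H_l\Pi_l,G_\infty\rangle+o(1)\to2G_\infty^2\int\psi\,d\omega_J .\qedhere
\]
\end{proof}

We can now bound an arbitrary approximant. Put
\[
u_{\n,j}=\log|Q_{\n,j}/\Phi_{\n,j}|,\qquad v_{\n,j}=\log|W_{\n,j}/\Psi_{\n,j}| .
\]

\begin{lem}\label{apriori}
Under {\rm(S)}, the functions $u_{\n,j}$ and $v_{\n,j}$ are locally uniformly bounded in $\CC\setminus\Delta_j$ and $\CC\setminus\Delta_0$, respectively. Moreover,
\begin{equation}\label{M}
w_jM_{\n,j}\Big/\int Q_{\n,j}^2\,d\mu_j\to1\quad\text{locally uniformly in }\CC\setminus\Delta_j .
\end{equation}
\end{lem}

\begin{proof}
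We have $d\mu_j=e^{V^{\tau_j}}d\sigma_j$ with $\tau_j=\xi_j-\sum_{k\ne j}\chi_k$, and $\tau_j(\R)\ge2n_j$. Let $\widetilde\lambda_j$ be the measure of mass $n_j$ that Lemma \ref{scalar} associates with $\tau_j$. By Theorem \ref{weak}, $\tau_j/|\n|\to\nu_j-\sum_{k\ne j}\lambda_k$. So Lemma \ref{scalar} and (S) give (V1)--(V3), with $J=I_j$ and $h_l=0$. Lemma \ref{strong} yields \eqref{M}, since $\int(z-x)^{-1}d\omega_{I_j}=1/w_j$. It also yields
\begin{equation}\label{b1}
V^{\chi_j-\widetilde\lambda_j}=O(1)\quad\text{locally uniformly off }\Delta_j .
\end{equation}

Next apply Lemma \ref{strong} to $W_j$ on $\Delta_0$, with
\[
\tau_l=\sum_kb_{jk}\chi_k,\qquad\lambda_l=\nu_j[\chi],\qquad h_l=\log\Big(|M_j|\Big/\int Q_j^2d\mu_j\Big).
\]
Here $N_j/2\le\rho_l\le CN_j$, and $h_l\to-\log|w_j|$ by \eqref{M}. Thus $V^{\xi_j-\nu_j[\chi]}=O(1)$ locally uniformly off $\Delta_0$. For $\eta$ of mass zero, the maximum principle gives
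\begin{equation}\label{bal}
|V^{\eta^\flat}|\le2\max_{\Delta_0}|V^\eta|\quad\text{in }\CC .
\end{equation}
Together with \eqref{b1}, this shows that
\begin{equation}\label{b2}
V^{\xi_j-\nu_j[\widetilde\lambda]}=O(1)\quad\text{locally uniformly off }\Delta_0 .
\end{equation}

Consequently $2V^{\widetilde\lambda_j}-V^{\tau_j}=U_j[\widetilde\lambda]+e_j$, where
\[
e_j=\sum_{k\ne j}V^{\chi_k-\widetilde\lambda_k}-V^{\xi_j-\nu_j[\widetilde\lambda]}
\]
is harmonic and uniformly bounded in a fixed neighborhood of $\Delta_j$. Put $\eta_j=\widetilde\lambda_j-\lambda_{\n,j}$. The equilibrium conditions for $\widetilde\lambda_j$ and $\lambda_{\n,j}$ give
\[
\int(U_j[\widetilde\lambda]+e_j)\,d\eta_j\le0\le\int U_j[\lambda_\n]\,d\eta_j .
\]
By Lemma \ref{energy}(a), $\frac12\sum\E(\eta_j)\le-\sum\int e_j\,d\eta_j$.

Let $e$ be harmonic and bounded in a fixed neighborhood of $\Delta_j$. Let $\psi$ be a smooth cutoff supported in that neighborhood and equal to $1$ near $\Delta_j$. Since $2\pi\E(\eta_j)=\iint|\nabla V^{\eta_j}|^2$, we have
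\begin{equation}\label{cut}
\Big|\int e\,d\eta_j\Big|=\frac1{2\pi}\Big|\iint\nabla(\psi e)\cdot\nabla V^{\eta_j}\Big|\le C\sup|e|\;\E(\eta_j)^{1/2}.
\end{equation}
Taking $e=e_j$, we conclude that $\E(\eta_j)=O(1)$. Taking $e=\log|z-\cdot|$, we get $V^{\eta_j}=O(1)$ locally uniformly off $\Delta_j$; the maximum principle covers a neighborhood of infinity. The lemma now follows from \eqref{b1}, \eqref{bal}, and \eqref{b2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{apriori} and Theorem \ref{weak}, $\lambda_{\n,j}/|\n|\to\lambda_j$ and $\nu_{\n,j}/|\n|\to\nu_j$. Pass to a subsequence on which $u_{\n,j}\to u_j$ and $v_{\n,j}\to v_j$ locally uniformly. Apply Lemma \ref{strong} to $Q_j$, with
\begin{equation}\label{set1}
\lambda_l=\lambda_{\n,j},\qquad\tau_l=\nu_{\n,j}-\sum_{k\ne j}\lambda_{\n,k},\qquad h_l=\sum_{k\ne j}u_{\n,k}-v_{\n,j}.
\end{equation}
Then $\mu_l=e^{\gamma_{\n,j}}\mu_j$, and (V1)--(V3) hold by Lemma \ref{scalar} and (S). Apply it also to $W_j$, with
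\begin{equation}\label{set2}
\lambda_l=\nu_{\n,j},\qquad\tau_l=\sum_kb_{jk}\lambda_{\n,k},\qquad h_l=\log\frac{|M_j|}{\int Q_j^2d\mu_j}-\sum_kb_{jk}u_{\n,k}.
\end{equation}
We obtain \eqref{asQ} along the subsequence, with $D_j$ and $E_j$ replaced by
\[
\widetilde D_j=\D_{I_j}\big[s_je^{\sum_{k\ne j}u_k-v_j}\big],\qquad
\widetilde E_j=\D_{\Delta_0}\big[s_0|w_j|^{-1}e^{-\sum_kb_{jk}u_k}\big].
\]
In particular, $u_j=\log|\widetilde D_j(\infty)/\widetilde D_j|$ and $v_j=\log|\widetilde E_j(\infty)/\widetilde E_j|$.

Compare this with \eqref{bvp}. The functions $\log|\widetilde D_j/D_j|$ and $\log|\widetilde E_j/E_j|$ solve Dirichlet problems with continuous data, and they satisfy the assumptions of Lemma \ref{energy}(b). So they are constant. The limits therefore do not depend on the subsequence, which proves \eqref{asQ}.

Substituting $u_k$ and $v_j$ in the definition of $\widetilde D_j$ gives
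\[
\widetilde D_j(\infty)^2=D_j(\infty)\prod_kD_k(\infty)\Big/E_j(\infty).
\]
By Lemma \ref{strong}, $e^{\gamma_{\n,j}}\int Q_j^2d\mu_j\to2\widetilde D_j(\infty)^2$. Insert this, \eqref{M}, and \eqref{asQ} in \eqref{err}. The values at infinity cancel, and \eqref{asE} follows.
\end{proof}

\section{Proof of Theorem \ref{uniq}}

We first find how $\Pi_l$ responds to a small change of the weight. The point of the next lemma is that no relation between the size of the change and the degree is required.

\begin{lem}\label{resp}
Assume {\rm(V1)--(V3)}. Let $\varepsilon_l\to0$ be positive, and let the continuous functions $f_l$ tend to $f$ uniformly on $\Delta$. Let $\widetilde\Pi_l$ be the $l$th monic orthogonal polynomial for $\widetilde\mu_l=e^{\varepsilon_lf_l}\mu_l$. Let $\widehat f$ be the solution of the Dirichlet problem in $\CC\setminus J$ with data $f$. Then
\begin{equation}\label{r1}
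\varepsilon_l^{-1}\log|\widetilde\Pi_l/\Pi_l|\to-\tfrac12\big(\widehat f-\widehat f(\infty)\big)
\end{equation}
locally uniformly in $\CC\setminus J$, and
\begin{equation}\label{r2}
\varepsilon_l^{-1}\big(\widetilde\Pi_l^2\widetilde\mu_l-\Pi_l^2\mu_l\big)\to2G_\infty^2\,\widehat f(\infty)\,\omega_J
\end{equation}
weakly, with bounded total variation.
\end{lem}

\begin{proof}
Put $Z_l=(\widetilde\Pi_l-\Pi_l)/\varepsilon_l$ and $f_l^*=(e^{\varepsilon_lf_l}-1)/\varepsilon_l$. Then $\deg Z_l<l$ and $f_l^*\to f$ uniformly. The two orthogonality relations give
\[
\int Z_lR\,d\mu_l=-\int f_l^*(\Pi_l+\varepsilon_lZ_l)R\,d\mu_l,\qquad\deg R<l .
\]
Taking $R=Z_l$ shows that $\|Z_l\|_l=O(1)$. Now take $R=R_l$ from Lemma \ref{trial}, with $k(0)=0$. By \eqref{dual} and \eqref{inter},
\[
\langle H_lZ_l,k\rangle\to-G_\infty\langle f,k\rangle .
\]
On the circle write $f=\widehat f(\infty)+2\re f^+$, with $f^+\in H^2$ and $f^+(0)=0$. Since $H_lZ_l$ vanishes at the origin, $H_lZ_l\to-G_\infty f^+$ weakly. Hence $Z_l/\Pi_l=H_lZ_l/H_l\Pi_l\to-f^+$ locally uniformly, which gives \eqref{r1}.

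The left side of \eqref{r2} equals $(2\Pi_lZ_l+f\Pi_l^2)\mu_l$, up to a measure whose total variation tends to zero. By \eqref{dual} and Lemma \ref{strong}, its integral against a continuous $\psi$ tends to
\[
2G_\infty^2\int\psi\,(-2\re f^++f)\,d\omega_J=2G_\infty^2\,\widehat f(\infty)\int\psi\,d\omega_J .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}{\rm(a)}]
Suppose that for infinitely many $\n$ there are two different approximants, with polynomials $Q_j,W_j$ and $\widetilde Q_j,\widetilde W_j$. Choose disjoint closed disks $O_0,\ldots,O_m$ containing $\Delta_0,\ldots,\Delta_m$ in their interiors. Let $\varepsilon_\n$ be the largest of the maxima of
\[
\big|\log|\widetilde Q_j/Q_j|\big|\ \text{ on }\bigcup_{0\le k\le m,\,k\ne j}O_k,\qquad
\big|\log|\widetilde W_j/W_j|\big|\ \text{ on }\bigcup_{1\le k\le m}O_k .
\]
By \eqref{err}, $\varepsilon_\n>0$. Theorem \ref{main} applies to both sequences of approximants, so $\varepsilon_\n\to0$.

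The harmonic functions $\varepsilon_\n^{-1}\log|\widetilde Q_j/Q_j|$ and $\varepsilon_\n^{-1}\log|\widetilde W_j/W_j|$ are bounded on the respective disks. Along a subsequence they converge uniformly on the corresponding intervals, to limits $u_j$ and $v_j$.

Apply Lemma \ref{resp} in the setting \eqref{set1}, with $f=f_j=\sum_{k\ne j}u_k-v_j$. It shows that the first limit exists locally uniformly off $I_j$, where it equals $-\frac12(\widehat f_j-\widehat f_j(\infty))$. So $u_j$ extends continuously to $\CC$, it vanishes at infinity, and $\sum_ka_{jk}u_k-v_j$ is constant on $I_j$.

By \eqref{r2} and Lemma \ref{strong}, $\varepsilon_\n^{-1}\log|\widetilde M_j/M_j|$ tends uniformly on $\Delta_0$ to the \emph{constant} $\widehat f_j(\infty)$. So Lemma \ref{resp} applies in the setting \eqref{set2}, with $f=\widehat f_j(\infty)-\sum_kb_{jk}u_k$. It shows that the second limit exists locally uniformly off $\Delta_0$, that $v_j(\infty)=0$, and that $2v_j-\sum_kb_{jk}u_k$ is constant on $\Delta_0$.

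By Lemma \ref{energy}(b), all $u_j$ and $v_j$ vanish. But the convergence is now uniform on the closed disks, where the largest of the maxima equals $1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}{\rm(b)}]
Here $\N=(5,4)$. For large $L$ take
\[
\Delta_0=[-5L^2,0],\qquad\Delta_1=[2L,2L^2],\qquad\Delta_2=[1,L].
\]
We begin with the discrete measures
\begin{gather*}
\sigma_0=L^{-7/2}\delta_0+\sum_{i=1}^4\delta_{-iL^2}+L^{-1}\delta_{-5L^2},\\
\sigma_1=L\delta_{2L}+\delta_{L^2}+\delta_{2L^2},\qquad\sigma_2=\delta_1+\delta_L .
\end{gather*}
Each $\sigma_j$ has $n_j+1$ atoms and $\sigma_0$ has six. So the map $\mathcal T$ from the proof of Lemma \ref{orth} is still defined. It is jointly continuous in $X$ and in the measures, with the weak topology, because it is obtained by solving non-singular linear systems in moments.

We use Heine's formula. The $l$th monic orthogonal polynomial of $\sum m_i\delta_{t_i}$ is the weighted mean of the polynomials $\prod_{i\in S}(x-t_i)$, $|S|=l$. The weights are $\prod_{i\in S}m_i\prod_{i<k\in S}(t_i-t_k)^2$. Below, $\asymp$ means equality up to factors bounded above and below independently of $L$ and $X$.

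Let $\mathcal K$ be the set of those $X$ for which all zeros of each $W_j$, except possibly the largest, lie in $[-5L^2,-L^2/2]$. Call the largest zero $-y_j$. For $X\in\mathcal K$ we have $|W_j(x)|\asymp(x+y_j)L^{2N_j-2}$ on $\Delta_j$.

Let $x_1$ be the smaller zero of $Q_1$; the other one lies in $[L^2,2L^2]$. Let $x_2$ be the zero of $Q_2$. Up to bounded factors, the masses of $\mu_1$ are in the proportion $1:\theta_1:\theta_1$, with $\theta_1=(L+y_1)/L^2$. Those of $\mu_2$ are in the proportion $1:\theta_2$, with $\theta_2=(1+y_2)/(L+y_2)$. Heine's formula at $x=0$ gives
\[
x_1\asymp L+y_1,\qquad x_2\asymp\min(1+y_2,L).
\]

Let $\Omega_j$ be the monic polynomial vanishing at the atoms of $\sigma_j$. By orthogonality, $M_j/Q_j=\int Q_j\,d\mu_j/(z-x)$ is $O(z^{-n_j-1})$, so it is a constant multiple of $1/\Omega_j$. Hence $\mu_{0,j}$ is proportional to $\sigma_0/|Q\Omega_j|$. The masses of this measure have the following orders.
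\[
\begin{array}{c|ccc}
&\text{at }0&\text{at }-iL^2,\ 1\le i\le4&\text{at }-5L^2\\ \hline
j=1&L^{-21/2}/(x_1x_2)&L^{-12}&L^{-13}\\
j=2&L^{-13/2}/(x_1x_2)&L^{-10}&L^{-11}
\end{array}
\]
Zeros of orthogonal polynomials are separated by atoms. So each polynomial described by $\mathcal T(X)$ has all its zeros but the largest, $-y_j'$, in $[-5L^2,-L^2]$. By Heine's formula at $x=0$, the ratio $y_j'/L^2$ is comparable to the relative weight of the sets $S$ that omit the atom $0$. Thus
\[
y_1'\asymp\min(L^2,\,x_1x_2L^{-1/2}),\qquad y_2'\asymp\min(L^2,\,x_1x_2L^{-3/2}).
\]

Consider the disjoint compact convex sets
\begin{align*}
\mathcal K_1&=\{X\in\mathcal K:\ y_1\le L,\ y_2\le1\},\\
\mathcal K_2&=\{X\in\mathcal K:\ y_1\ge L^{7/4},\ y_2\ge L\}.
\end{align*}
On $\mathcal K_1$ we have $x_1x_2\asymp L$, so $y_1'\asymp L^{1/2}$ and $y_2'\asymp L^{-1/2}$. On $\mathcal K_2$ we have $x_1x_2\ge cL^{11/4}$, so $y_1'\ge cL^2$ and $y_2'\ge cL^{5/4}$. Fix $L$ large. Then $\mathcal T$ maps each $\mathcal K_i$ into itself. Moreover, the images satisfy strictly the bounds on $y_1,y_2$ and the upper bound $-L^2/2$ on the other zeros.

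Replace each $\sigma_k$ by a weakly close measure on $\Delta_k$ with a positive polynomial density. By continuity and compactness, $\mathcal T$ still maps each $\mathcal K_i$ into itself. Brouwer's theorem gives a fixed point in each of them, and hence two different non-linear approximants.
\end{proof}

\section{Comments on Lemmas \ref{equil} and \ref{szego}}

It remains to prove the two lemmas stated in the introduction. We use only Lemmas \ref{scalar} and \ref{energy}, whose proofs do not depend on them.

\begin{proof}[Proof of Lemma \ref{equil}]
Let $g$ be the Green function of $\CC\setminus\Delta_0$. The kernel $\mathcal G(x,s)=-\log|x-s|-g(x,s)$ is symmetric and continuous on $(\bigcup_j\Delta_j)^2$, and $V^{\delta_s^\flat}(x)=\mathcal G(x,s)+g(s,\infty)$. The functional
\[
\sum_{j,k}\iint\Big(a_{jk}\log\frac1{|x-s|}-\frac{b_{jk}}2\mathcal G(x,s)\Big)d\lambda_k(s)\,d\lambda_j(x)-2\sum_jc_j\int V^{\omega_{\Delta_0}}d\lambda_j
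\]
is lower semicontinuous. So it has a minimizer $\lambda$ among positive measures with the prescribed masses.

Varying one component gives $\int U_j[\lambda]\,d(\eta-\lambda_j)\ge0$ for every positive $\eta$ on $\Delta_j$ of mass $p_j$ and finite energy. Thus $\lambda_j$ is the scalar equilibrium measure for $\tau=\nu_j[\lambda]-\sum_{k\ne j}\lambda_k$. This gives \eqref{eq1} and \eqref{eq2}, with $\nu_j=\nu_j[\lambda]$. Since $\tau(\R)\ge2p_j$, Lemma \ref{scalar} describes the support and the density. If $\lambda'$ is another solution and $\eta=\lambda-\lambda'$, then \eqref{eq1} gives $\int L_j\eta\,d\eta_j\le0$. By Lemma \ref{energy}(a), $\eta=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{szego}]
Write
\[
\log|D_j|=\log|\D_{I_j}[s_j]|+u_j,\qquad\log|E_j|=\log|\D_{\Delta_0}[s_0]|+v_j .
\]
Then \eqref{bvp} asks for functions $u_j,v_j$, continuous on $\CC$ and harmonic off $I_j$ and $\Delta_0$, respectively. They must give prescribed continuous values to $\sum_ka_{jk}u_k-v_j$ on $I_j$ and to $2v_j-\sum_kb_{jk}u_k$ on $\Delta_0$.

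Harmonic extension followed by restriction to a disjoint interval is a compact operator. So this is a Fredholm equation of the second kind for the boundary values. By Lemma \ref{energy}(b), a solution of the homogeneous equation consists of constant vectors $u,v$, with $Au=v$ and $Bu=2v$. Since $2A-B$ is positive definite, $u=v=0$. The Fredholm alternative gives existence and uniqueness.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A88} A. I. Aptekarev, \emph{Asymptotics of simultaneously orthogonal polynomials in the Angelesco case}, Mat. Sb. 136 (1988), 56--84.

\bibitem{A99} A. I. Aptekarev, \emph{Strong asymptotics of multiply orthogonal polynomials for Nikishin systems}, Sb. Math. 190 (1999), 631--669.

\bibitem{ABY} A. I. Aptekarev, A. I. Bogolubsky, and M. L. Yattselev, \emph{Szeg\H{o}-type asymptotics for ray sequences of Frobenius-Pad\'e approximants}, arXiv:1605.09672.

\bibitem{ADY} A. I. Aptekarev, S. A. Denisov, and M. L. Yattselev, \emph{Strong asymptotics of multiple orthogonal polynomials for Angelesco systems. Part I: Non-marginal directions}, arXiv:2404.14391.

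\bibitem{BLM} M. Bello-Hern\'andez, G. L\'opez Lagomasino, and J. M\'{\i}nguez-Ceniceros, \emph{Fourier-Pad\'e approximants for Angelesco systems}, Constr. Approx. 26 (2007), 339--359; arXiv:math/0510611.

\bibitem{DZ} P. Deift and X. Zhou, \emph{A steepest descent method for oscillatory Riemann-Hilbert problems. Asymptotics for the MKdV equation}, Ann. of Math. 137 (1993), 295--368.

\bibitem{DY} S. A. Denisov and M. L. Yattselev, \emph{Asymptotics of polynomials orthogonal on an interval with varying weights}, arXiv:2608.05236.

\bibitem{GRS} A. A. Gonchar, E. A. Rakhmanov, and S. P. Suetin, \emph{On the rate of convergence of Pad\'e approximants of orthogonal expansions}, in: Progress in Approximation Theory, Springer, 1992, 169--190.

\bibitem{LM} G. L\'opez Lagomasino and J. M\'{\i}nguez Ceniceros, \emph{Fourier-Pad\'e approximants for Nikishin systems}, Constr. Approx. 30 (2009), 53--69.

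\bibitem{SaT} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.

\bibitem{Si} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1}, Amer. Math. Soc., 2005.

\bibitem{StT} H. Stahl and V. Totik, \emph{General Orthogonal Polynomials}, Cambridge Univ. Press, 1992.

\bibitem{To} V. Totik, \emph{Weighted Approximation with Varying Weight}, Lecture Notes in Math. 1569, Springer, 1994.

\end{thebibliography}

\end{document}
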